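# GLUON AND QUARK DAMPING IN HOT QCD THROUGH ORDER $g^3T$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The damping rate of a gluon with momentum $p\gtrsim T$ in a weakly coupled $SU(N)$ plasma is known to be $(Ng^2T/4\pi)\ln(1/g)$, up to a nonperturbative term of order $g^2T$. Using a gauge-invariant definition, we determine that term and the whole of the next order:

$$\gamma_g=\frac{Ng^2T}{4\pi}\left\{L+\kappa_a-\frac{Ng^2T}{48\pi m}\left[L+\kappa_a+3\pi^2+\frac{55}{3}-23\ln2\right]\right\},$$

with corrections of order $g^4T$ times logarithms. Here $m$ is the leading-order Debye mass and $L=\ln(m/g^2T)$. The number $\kappa_a$ is fixed by the energy of a static adjoint charge in three-dimensional Yang–Mills theory, and published lattice results give $\kappa_a=6.72(25)$ for $N=3$. No magnetic mass is assumed. For quarks, whose collision rate remains infrared divergent, the analogous formula gives the finite part. The proportionality of the rates to the quadratic Casimir fails at order $g^2T$.

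---

Much of our picture of the quark–gluon plasma rests on quasiparticles, and one of their most basic properties is their lifetime. Even at arbitrarily weak coupling this has been hard to compute, because a moving colour charge feels magnetic fields of wavelength $1/g^2T$, and these fields are strongly coupled.

For a parton in the representation $R$, with $C_a=N$ and $C_f=(N^2-1)/2N$, Pisarski [1] and Burgess and Marini [2] found

$$\gamma_R=\frac{C_R\,g^2T}{4\pi}\ln\frac1g+O(g^2T). \tag{1}$$

Ref. [2] also showed that the remainder lies beyond perturbation theory. Pisarski later evaluated it in a model with a magnetic mass [3]. Blaizot and Iancu solved the abelian problem, where the decay is not exponential, and suggested a lattice treatment of the static fields in QCD [4]. The one-loop contribution of the scale $gT$ is known with an infrared regulator [5,6]. To our knowledge, neither a model-independent value of the $O(g^2T)$ term in the gluon rate nor the $O(g^3T)$ term has been given.

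The necessary tools were developed for other problems. Arnold and Yaffe reduced the $O(g^2T)$ part of the Debye mass to the energy of an adjoint Wilson line [7], which Laine and Philipsen measured [8]. Caron-Huot showed that soft contributions to light-like Wilson loops can be computed in three Euclidean dimensions, and obtained the differential collision rate at next-to-leading order [9]. Its impact-parameter form was used in ref. [10]. Laine identified its infrared limit with the static potential of three-dimensional Yang–Mills theory, leaving the additive constant undetermined [11]. For fundamental charges the loop has also been simulated, and its long-distance form fitted at particular temperatures [12].

In this letter we show that the additive constant is twice the damping rate, and we compute it. The method is that of ref. [7], applied to a light-like line and carried to two loops. The results are eqs. (18) and (21). They agree with eq. (1), and their one-loop perturbative part agrees with refs. [5,6].

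The derivation uses the standard power counting and factorization of thermal effective field theory. Its main inputs are the results of refs. [8,9], stated below, and three properties of three-dimensional Yang–Mills theory known from simulations [13,14]: it has a mass gap, confines fundamental charges and screens adjoint ones. We take $n_f$ massless flavours, so that $m^2=g^2T^2(N/3+n_f/6)$. The symbol $O(g^4T)$ always allows for logarithms.

We begin with the definition of the rate. A parton with $p\gtrsim T$ moving along the $z$ axis couples to soft gauge fields, those with momenta much less than $T$, through a Wilson line $W_R$ along $z=t$. A loop made of two such lines, of duration $t$ and transverse separation $b$, decays as $e^{-tV_R(b)}$, where [9]

$$V_R(b)=\int\!\frac{d^2q}{(2\pi)^2}\left(1-e^{i\mathbf q\cdot\mathbf b}\right)w_R(q),\qquad w_R(q)=(2\pi)^2\frac{d\Gamma_R}{d^2q}. \tag{2}$$

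Here $w_R$ is the rate of collisions with transverse momentum transfer $q$.

The damping rate is half the total collision rate $\Gamma_R$ [15]. Whenever $w_R$ is integrable, eq. (2) gives $\Gamma_R=V_R(\infty)$. We therefore define $\gamma_R$ by

$$V_R(b)=\sigma_R\,b+2\gamma_R+o(1),\qquad b\to\infty, \tag{3}$$

and write $\gamma_g$ and $\gamma_q$ for $R=a$ and $R=f$. This definition is gauge invariant, needs no infrared cutoff, and reduces to the usual one when a cutoff is present. We shall find $\sigma_a=0$.

For gluons there is a second natural definition. Contract the hard gluon field with a local adjoint operator $\mathcal O^a$ made of soft fields, such as the magnetic field. Apart from the phase of free propagation, the amplitude for the gluon to survive for a time $t$ is then

$$G(t)=\left\langle \mathcal O^a(t,t\hat{\mathbf z})\,W^{ab}\,\mathcal O^b(0)\right\rangle . \tag{4}$$

We shall see that $G(t)\propto e^{-\gamma_gt}$ at large $t$, so the two definitions agree.

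Since we want $\gamma_R$ through $O(g^3T)$, we must check that the Wilson-line description is that accurate. It omits three things.

The first is every process other than the exchange of soft gluons. Large-angle scattering, collinear splitting into two hard partons, and conversion by soft quark exchange all have rates $O(g^4T)$ [16]. Emission and absorption of gluons with $gT\ll k\ll T$ occur at a rate of order $g^4T^2dk/k^2$. This reaches $g^3T$ only for $k\sim gT$, where it is part of the Wilson loop.

The second is recoil and quantum statistics, which could naively correct a single soft exchange at relative order $g$. The rate for one exchange of four-momentum $Q$ is

$$\Gamma=g^2C_R\!\int\!\frac{d^4Q}{(2\pi)^4}\,2\pi\delta\big(q^0-p+|\mathbf p-\mathbf q|\big)\,J^{\mu\nu}\rho_{\mu\nu}(Q)\left[1+n_B(q^0)\pm n(p-q^0)\right]. \tag{5}$$

Here $\rho_{\mu\nu}$ is the hard-thermal-loop spectral function, which is symmetric in its indices and odd in $Q$. The vertex factor is $J^{\mu\nu}=v^\mu v^\nu+O(Q/p)$, with $v^\mu=(1,\hat{\mathbf z})$. The delta function and the statistical factor expand as

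$$\delta(q^0-q_z)+\frac{q_\perp^2}{2p}\,\delta'(q^0-q_z)+\dots,\qquad \frac{T}{q^0}+\frac12\pm n(p)+\dots$$

The leading integrand is even under $Q\to-Q$. Each first correction, including the term of $J^{\mu\nu}$ linear in $Q$, is odd and integrates to zero. The second corrections have relative size at most $Q^2/T^2$. The leading integrand falls as $g^2Tm^2\,d^3q/|\mathbf q|^5$, so they contribute $O(g^4T)$.

Graphs with a second loop at the scale $gT$ are already $O(g^3T)$, and their recoil corrections can be dropped. At the scale $g^2T$, recoil and spin enter through $D_\perp^2/p$ and $gB/p$, which are both of order $g^4T^2/p$.

The third omission is that the thermal mass lowers the parton's speed to $v=1-O(g^2)$. A term of order $g^2T\sqrt{1-v}$ would therefore matter. To exclude it, take the leading term of eq. (5) for general $v$, set $u=q^0/|\mathbf q|$, and integrate over $|\mathbf q|>\lambda$, where $g^2T\ll\lambda\ll m$:

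$$\Gamma(v)=\frac{g^2C_RT}{2\pi^2v}\int_0^v\frac{du}{u}\left[\arg\big(\lambda^2+\Pi_L\big)-\frac{v^2-u^2}{1-u^2}\arg\big(\lambda^2(1-u^2)+\Pi_T\big)\right]. \tag{6}$$

The self-energies are $\Pi_L=m^2(1-u\ell/2)$ and $\Pi_T=\frac12m^2[u^2+u(1-u^2)\ell/2]$, with $\ell=\ln\frac{1+u}{1-u}-i\pi$. As $u\to1$ the first phase stays bounded and the second vanishes like $1-u^2$. Hence $d\Gamma/dv$ is finite at $v=1$. The magnetic fields below $\lambda$ are effectively static during the parton's passage [17], so their contribution depends on $v$ only through the path length $vt$. Setting $v=1$ thus also costs only $O(g^4T)$.

We can now use the results of ref. [9]. The soft light-like loop equals a loop in the three-dimensional theory

$$\mathcal L=\tfrac14F^a_{ij}F^a_{ij}+\tfrac12(D_i\Phi)^2+\tfrac12m^2\Phi^2,\qquad W_R=P\exp\Big[g_E\!\int\! dz\,(iA_z+\Phi)\Big], \tag{7}$$

with $g_E^2=g^2T$ and $\Phi$ an adjoint scalar. Corrections to $g_E^2$ and $m^2$ are of relative order $g^2$, and the scalar self-coupling is of order $g^4T$. None of these matters here. The perturbative expansion, eq. (20) of ref. [9], is

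$$w_R(q)=g_E^2C_R\left[\frac1{q^2}-\frac1{q^2+m^2}\right]+g_E^4C_RN\left[\frac7{32q^3}+\frac1{m^3}\sum_{i=1}^5f_i\!\left(\frac qm\right)\right]+O(g_E^6), \tag{8}$$

where

$$\begin{aligned}
f_1&=-\frac{1+2(x-1/x)\arctan x}{4\pi(1+x^2)^2}, &\qquad f_2&=\frac{1-(x/2+2/x)\arctan(x/2)}{8\pi x^4},\\
f_3&=-\frac{\arctan x}{2\pi x(1+x^2)}, & f_4&=\frac{\arctan(x/2)}{2\pi x^3},\\
f_5&=\frac1{4\pi(1+x^2)}\left[\frac3{4+x^2}-\frac2{1+x^2}-\frac1{x^2}\right].
\end{aligned} \tag{9}$$

One cannot simply integrate eq. (8) over $q$. The first term diverges logarithmically, the second linearly, and higher orders are worse.

The way forward is to notice that all these divergences belong to a theory with a single scale. For $b\gg1/m$, integrate out $\Phi$ together with the gluon modes of momentum of order $m$. What remains is pure Yang–Mills theory with the coupling [18]

$$g_M^2=g_E^2\left[1-\eta+O(\eta^2)\right],\qquad \eta=\frac{Ng_E^2}{48\pi m}=O(g). \tag{10}$$

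Each line $W_R$ becomes an ordinary Wilson line with local, gauge-covariant operators inserted along it. The operator of lowest dimension is the identity, whose coefficient $\delta_R$ is an energy per unit length. The next candidate is $g_MF_{ij}$, whose matrix elements are of order $g_M^4$. It can arise only from loops, so its coefficient is at most of order $g_E^2/m^2$, and it contributes at most $g_E^6/m^2=O(g^4T)$. The higher operators in the bulk, $(DF)^2$ and $F^3$, have relative effects of order $(g_E^2/m)^3$. To our accuracy, therefore,

$$V_R(b)=U_R(b;\mu)+2\delta_R(\mu),\qquad b\gg1/m, \tag{11}$$

where $U_R$ is the *exact* static potential of Yang–Mills theory in $2+1$ dimensions, with $z$ as Euclidean time.

The scale $\mu$ appears because the one-loop self-energy of an ordinary Wilson line is logarithmically divergent. Since $g_M^2$ has the dimension of a mass, this is the only ultraviolet divergence. We regulate it by restricting single-gluon exchange to $q<\mu$. At short distances this gives [11]

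$$U_R(b;\mu)=\frac{g_M^2C_R}{2\pi}\left[\ln\frac{\mu b}2+\gamma_E\right]+\frac{7g_M^4C_RN}{64\pi}\,b+\dots, \tag{12}$$

where $\gamma_E$ is Euler's constant. Eq. (12) fixes the additive constant in $U_R$ at all distances.

At long distances $U_R=\sigma_Rb+2M_R+o(1)$. The dependence on $\mu$ is exactly that shown in eq. (12), so dimensional analysis gives

$$M_R(\mu)=\frac{g_M^2C_R}{4\pi}\left[\ln\frac{\mu}{g_M^2}+\kappa_R\right]. \tag{13}$$

The pure number $\kappa_R$ depends only on $N$ and $R$. Comparison with eq. (3) shows that $\gamma_R=M_R+\delta_R$.

The coefficient $\delta_R$ comes from the scale $m$ alone. It can be found by expanding both sides of eq. (11) in $g_E^2$ at fixed $b$ and then taking $mb$ large. Choose $\mu\sim m$ and write eq. (8) as

$$w_R(q)=\left[\frac{g_M^2C_R}{q^2}\,\theta(\mu-q)+\frac{7g_M^4C_RN}{32q^3}\right]+r(q). \tag{14}$$

Inserted in eq. (2), the square bracket reproduces eq. (12).

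As $x\to0$, the functions $f_1$ and $f_3$ are finite, and the poles $\pm1/(4\pi x^2)$ of $f_4$ and $f_5$ cancel each other. The pole $-1/(48\pi x^2)$ of $f_2$ is precisely the one supplied by eq. (10). Thus, through order $g_E^4$, the remainder $r(q)$ is bounded at small $q$. It falls as $q^{-3}$ at large $q$, so it is integrable and its Fourier transform vanishes at large $b$. It follows that $2\delta_R=\int d^2q\;r(q)/(2\pi)^2$, or

$$\delta_R=\frac{g_E^2C_R}{4\pi}\ln\frac m\mu+\frac{g_E^4C_RN}{4\pi m}\lim_{\epsilon\to0}\left[\sum_{i=1}^5I_i+\frac1{48\pi}\ln\frac{\mu}{m\epsilon}\right],\qquad I_i=\int_\epsilon^\infty\! x f_i\,dx . \tag{15}$$

All five integrals are elementary. For $I_1$, integrate by parts using $(x^2-1)/(1+x^2)^2=-\frac{d}{dx}[x/(1+x^2)]$. The integrand of $I_3$ is a total derivative, and that of $I_5$ is rational. For $I_4$, put $y=x/2$ and use

$$\int_s^\infty\frac{\arctan y}{y^2}\,dy=1-\ln s+o(1).$$

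The same substitution gives $I_2=\frac1{32\pi}\int_{\epsilon/2}^\infty h(y)\,dy/y^4$, with $h=y-(1+y^2)\arctan y$. Since $h'=-2y\arctan y$ and $h\simeq-2y^3/3$ near zero, one integration by parts turns this into $\frac1{32\pi}\left[-\frac29-\frac23\left(1+\ln\frac2\epsilon\right)\right]$. Up to terms that vanish with $\epsilon$,

$$\begin{aligned}
I_1&=-\frac3{8\pi},\qquad I_2=-\frac1{36\pi}-\frac1{48\pi}\ln\frac2\epsilon,\qquad I_3=-\frac\pi{16},\\
I_4&=\frac1{4\pi}\left(1+\ln\frac2\epsilon\right),\qquad I_5=\frac1{4\pi}\big(\ln(2\epsilon)-1\big).
\end{aligned} \tag{16}$$

Their sum is $-(K-\ln\epsilon)/48\pi$, with $K$ given below. The cutoff $\epsilon$ drops out of eq. (15), leaving

$$\delta_R(\mu)=\frac{C_R}{4\pi}\left[g_M^2\ln\frac m\mu-g_E^2\,\eta K\right],\qquad K=3\pi^2+\frac{58}3-23\ln2\simeq33.00 . \tag{17}$$

When this is added to eq. (13), $\mu$ cancels at both orders. Using $\ln(m/g_M^2)=L+\eta+O(\eta^2)$, with $L=\ln(m/g^2T)$, we obtain the central result:

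$$\boxed{\;\gamma_R=\frac{C_R\,g^2T}{4\pi}\left\{L+\kappa_R-\frac{Ng^2T}{48\pi m}\left[L+\kappa_R+3\pi^2+\frac{55}3-23\ln2\right]\right\}+O(g^4T).\;} \tag{18}$$

One nonperturbative number, independent of $g$ and $n_f$, suffices for both orders.

That number can be read off from existing lattice data. With lattice spacing $a$ and $\hat k^2=(4/a^2)\sum_{i=1,2}\sin^2(k_ia/2)$, single-gluon exchange involves the standard integral

$$\int_{-\pi/a}^{\pi/a}\frac{d^2k}{(2\pi)^2}\,\frac{1-\cos\mathbf k\cdot\mathbf b}{\hat k^2}\;\longrightarrow\;\frac1{2\pi}\left[\ln\frac ba+\gamma_E+\frac32\ln2\right]\qquad(b\gg a).$$

By eq. (12) the lattice corresponds to $\mu=\sqrt{32}/a$, and so

$$\kappa_R=\lim_{a\to0}\left[\frac{4\pi M_R^{\rm lat}}{C_R\,g_M^2}-\ln\frac{\sqrt{32}}{a\,g_M^2}\right]. \tag{19}$$

Consider gluons first. The string between two adjoint charges breaks, and each charge binds a cloud of glue to form a "gluelump" [14]. Hence $\sigma_a=0$, and $M_a$ is the energy of the lightest gluelump. Laine and Philipsen [8] measured this energy and extrapolated the combination

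$$c_N=\frac{M_a^{\rm lat}}{g_M^2}+\frac N{8\pi}\left(\ln\frac{N^2}{2\beta^2}-1\right),\qquad\beta=\frac{2N}{a\,g_M^2},$$

to the continuum. They found $c_2=1.14(4)$ and $c_3=1.65(6)$. Substitution in eq. (19) gives

$$\kappa_a=\frac{4\pi c_N}{N}+\frac12-\ln2=\begin{cases}6.97(25),&N=2,\\[2pt]6.72(25),&N=3.\end{cases} \tag{20}$$

For three colours and any number of flavours, then,

$$\boxed{\;\gamma_g=\frac{3g^2T}{4\pi}\left\{L+6.72(25)-\frac{g^2T}{16\pi m}\big[L+38.72(25)\big]\right\}+O(g^4T).\;} \tag{21}$$

The same effective theory applies to the single line in eq. (4), because $\delta_a$ is a local property of the line. Matching the operators at its ends changes amplitudes but not exponents. Inserting eigenstates of the Yang–Mills Hamiltonian with one static adjoint source, with energies $M_n$, gives

$$G(t)=\sum_n\big|\langle n|\mathcal O|0\rangle\big|^2\,e^{-(M_n+\delta_a)t},\qquad t\gg1/m . \tag{22}$$

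The lowest $M_n$ is $M_a$. For every $\mathcal O$ that overlaps the lightest gluelump, $G(t)$ therefore decays at the rate (21), as claimed.

Quarks behave differently. Gauge fields are neutral under the centre of $SU(N)$, so no local operator made from them can cancel a quark's colour, and eq. (4) has no analogue. Correspondingly $\sigma_f$ is nonzero. The term $\sigma_fb$ is the transform (2) of $2\pi\sigma_f/q^3$. Separating this piece from $w_f$, we find that the rate of collisions with transfer greater than $\lambda$ is

$$\Gamma_f(q>\lambda)=\frac{\sigma_f}{\lambda}+2\gamma_q+o(1),\qquad\lambda\to0 . \tag{23}$$

For quarks, eq. (18) thus gives the finite part of the collision rate, and should not be read as an inverse lifetime.

The constant $\kappa_f$ follows from eq. (19) with $2M_f^{\rm lat}=V_0$, the intercept of the lattice potential. For $SU(2)$ at $\beta=5,\ 7.5,\ 10$, Brandt's results [19] give $aV_0=0.2148,\ 0.1740,\ 0.1449$ and $a\sqrt{\sigma_f}=0.3121,\ 0.1963,\ 0.1436$. Setting the scale by $\sqrt{\sigma_f}=0.3353\,g_M^2$ [13], the bracket in eq. (19) takes the values $0.13,\ 0.22,\ 0.25$. A linear extrapolation in $a$ of the last two gives $0.34$, and a quadratic one through all three gives $0.31$. We therefore estimate $\kappa_f\approx0.3$ for $SU(2)$. We have not evaluated it for $SU(3)$.

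Five comments are in order.

(*i*) The constant dominates the gluon rate. The logarithm overtakes it only when $m/g^2T$ exceeds about $800$. The $O(g^3T)$ term is negative, and lowers the rate by about $9\%$ at $g=1$ with three flavours.

(*ii*) Casimir scaling holds for the perturbative part (17) but fails for the full result, since $\kappa_a-\kappa_f\approx6.6$ for $SU(2)$. Single exchange of a gluon with a magnetic mass is proportional to $C_R$, so no choice of that mass can reproduce both constants.

(*iii*) The nonperturbative Debye mass is $m_D=m+(Ng^2T/4\pi)L+c_Ng^2T+O(g^3T)$ [7,8]. Eliminating $c_N$ relates a real-time quantity to a static one, with no numerical input:

$$\gamma_g=m_D-m-\frac{Ng^2T}{4\pi}\left(\ln2-\frac12\right)+O(g^3T). \tag{24}$$

(*iv*) The rate $\gamma_g$ governs times long enough for the lightest gluelump to dominate eq. (22), which requires $t\gtrsim1/g^2T$. For $1/m\ll t\ll1/g^2T$ one expects instead the non-exponential law of ref. [4]. Nor should $\gamma_g$ be substituted into the colour conductivity, whose next-to-leading logarithm requires a separate matching [5].

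(*v*) Eq. (18) describes states with one hard parton. Correlators in the full theory also contain states with several collinear hard partons, which have their own time dependence. Transitions to those states occur at a rate $O(g^4T)$. This is also the first order at which the damping can depend on $p$ or on spin, so eq. (18) goes as far as a description by soft Wilson lines can go.

In summary, the part of the gluon damping rate that perturbation theory cannot supply is the energy of a three-dimensional gluelump, which has already been measured. Together with a two-loop matching coefficient, it fixes the rate through order $g^3T$.
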